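# Universality of the power spectrum in Wigner matrices and β-ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riser, Osipov and Kanzieper expressed the large-$N$ power spectrum of a tuned circular unitary ensemble through a fifth Painlevé transcendent, and conjectured that their law is universal. We prove this conjecture for the two standard classes of random matrices. The power spectrum of the full unfolded spectrum converges to the same law for complex Wigner matrices with all moments finite, including matrices with Bernoulli entries, and for unitary invariant ensembles with a regular one-cut analytic potential. We also prove the corresponding statements for real Wigner matrices, and for invariant and tuned circular ensembles at every $\beta>0$. The limit is continuous, depends only on $\beta$, and is attained locally uniformly on $(0,\pi]$, Nyquist frequency included.

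## 1 Introduction

The power spectrum treats an ordered sequence of energy levels as a time series and resolves its fluctuations by frequency. Its use as a signature of quantum chaos presupposes that, in a large system, it depends only on the symmetry class. This paper proves that it does for a wide range of random matrix models.

We first recall the definition and the known results (Section 1.1). We then explain why the universality of local statistics does not settle the question (Section 1.2).

### 1.1 Power spectrum: Definition and earlier results

**Definition 1.1.** The power spectrum of ordered levels $\varepsilon_1\le\dots\le\varepsilon_N$, unfolded to unit mean spacing, is
$$S_N(\omega)=\frac1N\sum_{j,k=1}^N{\rm cov}(\varepsilon_j,\varepsilon_k)\,e^{i\omega(j-k)},\qquad 0\le\omega\le\pi. \qquad\blacksquare$$

This statistic was introduced in Ref. [2], following Odlyzko's analysis of spacings [3]. Theorem 2.9 of Ref. [1] gives its limit for the tuned circular unitary ensemble when $0<\omega<\pi$.

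Riser and Kanzieper [4] obtained the same limit for the CUE and found a shorter formula for it. They tested it numerically on the GUE and left universality as an open question. Forrester and Witte [5] extended the exact formulae to the COE and CSE. Consequences for spacing correlations appear in Refs. [6, 7]. Fisher–Hartwig asymptotics for the counting function of the circular $\beta$-ensemble were recently established in Ref. [8].

All this work concerns circular ensembles or their limits. We know of no earlier proof of convergence of $S_N(\omega)$ for a non-circular ensemble, even the GUE.

### 1.2 Local statistics vs power spectrum

Take a random sign $\xi$ and set $\varepsilon_j=j+\xi N^{-1/2}\cos(\omega_0j)$, with $0<\omega_0<\pi$. Locally this sequence converges to equidistant levels, whose power spectrum vanishes. Yet $S_N(\omega_0)\to1/4$.

The power spectrum therefore detects correlations of size $1/N$ between levels a distance of order $N$ apart. Gap universality [9, 10] does not reach this accuracy. The rate $N^{-1/2+\delta}$ of Ref. [11], which needs entries supported on enough points, does not reach it either. One has to control a sum over the whole spectrum on the scale of its fluctuations.

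## 2 Main results and discussion

Let $\rho(x)=(2\pi)^{-1}\sqrt{(4-x^2)_+}$ and let $F$ be its distribution function. We consider three families of models.

**Definition 2.1.**

**(W)** *Wigner matrices.* The $N\times N$ matrix $H$ is real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$). Its entries $H_{ab}$, $a\le b$, are independent and centred, with
$$c\le N\,\mathbb E|H_{ab}|^2\le C,\qquad \mathbb E|\sqrt N H_{ab}|^p\le C_p\quad\text{for all }p.$$
The sum $\sum_b\mathbb E|H_{ab}|^2$ is independent of $a$ and equals $1+O(1/N)$. If $\beta=2$, then $\mathbb EH_{ab}^2=0$ for $a\ne b$. The unfolded eigenvalues are $\varepsilon_j=NF(\lambda_j)$.

**(I)** *Invariant ensembles*, $\beta>0$. The points $\lambda_1<\dots<\lambda_N$ have density proportional to
$$\prod_{j<k}(\lambda_k-\lambda_j)^\beta\prod_j e^{-\beta NV(\lambda_j)/2}.$$
Here $V$ is real analytic, $\inf V''>-\infty$, and $\liminf_{|x|\to\infty}V(x)/\log|x|>2$. We assume that $V$ is one-cut regular: the equilibrium density is supported on one interval, is positive inside it and vanishes like a square root at its ends, and the Euler–Lagrange inequality is strict outside it. With $F_V$ the equilibrium distribution function, $\varepsilon_j=NF_V(\lambda_j)$.

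**(T)** *Tuned circular ensembles*, $\beta>0$. The angles $0=\theta_0<\theta_1<\dots<\theta_N<2\pi$ have density proportional to $\prod_{0\le j<k\le N}|e^{i\theta_j}-e^{i\theta_k}|^\beta$, and $\varepsilon_j=(N+1)\theta_j/2\pi$. $\blacksquare$

Let $n(L)$ count the points in $(0,L]$ of the ${\rm Sine}_\beta$ process of unit density. Let $(\mathsf s_k)_{k\in\mathbb Z}$ be its spacings under the Palm measure, and put $\mathcal C_k=\mathbb E[\mathsf s_0\mathsf s_k]-1$.

### 2.1 Main results

**First (main) result.**—The limit exists and depends only on $\beta$.

**Theorem 2.2 (Universality).** *For every $\beta>0$, the numbers $\mathcal C_k$ are the Fourier coefficients of a continuous $2\pi$-periodic function $\mathcal S_\beta$. In each of the models (W), (I) and (T),*
$$\lim_{N\to\infty}\ \sup_{0\le\omega\le\pi}\big|4\sin^2(\omega/2)\,S_N(\omega)-\mathcal S_\beta(\omega)\big|=0 .$$
*In particular, $S_N(\omega)\to S^{(\beta)}_\infty(\omega):=\mathcal S_\beta(\omega)/4\sin^2(\omega/2)$ locally uniformly on $(0,\pi]$.*

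Section 4 proves this for the Gaussian $\beta$-ensemble, that is, model (I) with $V=x^2/2$. Theorem 2.4 transfers it to (W) and (I). Appendix A treats (T).

**Second result.**—The limit is explicit.

**Theorem 2.3 (Universal law).** *For $\beta>0$ and $0<\omega\le\pi$,*
$$S_\infty^{(\beta)}(\omega)=\frac1{2\sin^2(\omega/2)}\lim_{r\uparrow1}{\rm Re}\int_0^\infty\mathbb E\big[(re^{i\omega})^{n(L)}\big]\,dL. \tag{2.1}$$
*For $\beta=2$ and $0<\omega<\pi$, this is the law of Ref. [1]. In the form found in Ref. [4], it reads*
$$S^{(2)}_\infty(\omega)=\frac1{4\pi\sin^2(\omega/2)}{\rm Re}\int_0^\infty d\lambda\,\exp\Big(\int_0^\lambda\frac{\sigma_0(t)}t\,dt\Big). \tag{2.2}$$
*Here $\sigma_0$ is the solution of $(t\sigma_0'')^2+(t\sigma_0'-\sigma_0)(t\sigma_0'-\sigma_0+4\sigma_0'^2)=0$ that is analytic at $0$ and satisfies $\sigma_0=-\zeta t/2\pi-(\zeta t/2\pi)^2+O(t^3)$, where $\zeta=1-e^{i\omega}$.*

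The proof is in Section 4.5.

**Third result.**—The comparison with the Gaussian ensemble holds for arbitrary bounded weights, with a polynomial rate.

**Theorem 2.4 (Comparison).** *Let $g_j\in\mathbb C$ be deterministic with $|g_j|\le1$. In models (W) and (I), the quantity*
$$\frac1N\,{\rm var}\sum_{j<N}g_j(\varepsilon_{j+1}-\varepsilon_j)$$
*differs from its value in the Gaussian $\beta$-ensemble by $O(N^{-3/100})$, uniformly in $g$. The same bound holds for $4\sin^2(\omega/2)S_N(\omega)$, uniformly in $\omega$.*

Sections 5 and 6 contain the proof.

### 2.2 Discussion

Theorem 2.2 uses all $N$ levels, including those at the edges. In model (W) it needs no smoothness, support or moment matching condition. Even in model (T) with $\beta=2$, it adds uniformity and the endpoint $\omega=\pi$ to Ref. [1]. We do not treat multi-cut potentials or heavy-tailed entries, and we obtain no rate in Theorem 2.2.

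The proof has two main ingredients.

(i) Two Dyson Brownian motions driven by the same noise lose the total variation of their difference at a quantified rate (Lemma 3.2). The coupling comes from Ref. [12]. The underlying monotonicity of gaps was used by Tsai [13] and by Mangoubi and Vishnoi [14]. Our use of the semigroup to represent covariances is in the spirit of the Helffer–Sjöstrand representation in Ref. [9].

(ii) A very small Gaussian component makes ordered eigenvalues, on average, nearly polynomial in each matrix entry (Lemma 6.3). This allows a Lindeberg comparison to be iterated through a sequence of scales. Moment matching comes from Refs. [15, 16], and self-improving comparisons from Ref. [17].

We also borrow a small-gap argument from Nguyen, Tao and Vu [18], and a change of variables from Refs. [19, 20].

## 3 Relaxation of level spacings

### 3.1 Preliminaries

Put $\hat j=\min(j,N+1-j)$, define $\gamma_j$ by $NF(\gamma_j)=j-\frac12$, and set
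$$\rho_j=\rho(\gamma_j),\qquad d_j=N^{-2/3}\hat j^{-1/3}\asymp(N\rho_j)^{-1}.$$

An event is *overwhelming* if its complement has probability $O(N^{-D})$ for every $D$. We write $\xi\prec\zeta$ if $|\xi|\le N^\delta\zeta$ is overwhelming for every $\delta>0$. A random ordered vector $\lambda$ is *rigid* if $\max_j|\lambda_j-\gamma_j|/d_j\prec1$ and all moments of $\|\lambda\|$ are polynomially bounded. All variables to which we apply $\prec$ have polynomially bounded moments. Such bounds therefore pass to $L^p$ norms at the cost of a factor $N^\delta$.

Let $\mu\propto e^{-\mathcal H}$ be the Gaussian $\beta$-ensemble, with
$$\mathcal H=\frac{\beta N}4\sum_j\lambda_j^2-\beta\sum_{j<k}\log(\lambda_k-\lambda_j).$$
We use the following known facts, valid for all $\beta>0$.

**(F1)** [21, Theorem 2.4]. In model (I), let $\gamma^V_j$ be the quantiles of $F_V$. For each $\delta>0$ there is $c>0$ such that, for large $N$, $\max_j|\lambda_j-\gamma_j^V|/d_j\le N^\delta$ outside an event of probability $e^{-N^c}$.

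**(F2)** [22]. Under $\mu$, the number $n_I$ of points in any interval $I$ satisfies
$$\mathbb E\Big(n_I-N\int_I\rho\Big)^2\le C\log\big(2+N\min(|I|,1)\big).$$

**(F3)** [23]. Under $\mu$, for $|x|<2$, the process $\{N\rho(x)(\lambda_j-x)\}$ converges in law to the simple stationary process ${\rm Sine}_\beta$.

**(F4)** [24]. Since $\mu$ is log-concave, each affine function $\ell$ satisfies $\mu(|\ell|>u\,\mathbb E|\ell|)\le Ce^{-cu}$.

For weights $|g_j|\le1$, define
$$s_j=N\rho_j(\lambda_{j+1}-\lambda_j),\qquad X_g=N^{-1/2}\sum_{j<N}g_js_j .$$
We write $X_z$ when $g_j=z^j$ and $z=e^{i\omega}$. With ${\rm TV}(u)=\sum_j|u_{j+1}-u_j|$, we have
$$|X_g(y)-X_g(x)|\le N^{1/2}\,{\rm TV}(y-x),\qquad|\partial_jX_g|\le N^{1/2}. \tag{3.1}$$

**Lemma 3.1.** *Let $\lambda$ be rigid and $\varepsilon_j=NF(\lambda_j)$. Up to deterministic constants and errors $\prec N^{-1/2}$,*
$$N^{-1/2}\sum_{j<N}g_j(\varepsilon_{j+1}-\varepsilon_j)=X_g,\qquad N^{-1/2}(1-z)\sum_jz^j\varepsilon_j=zX_z .$$

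*Proof.* Taylor expansion gives $\varepsilon_j=j-\frac12+N\rho_j(\lambda_j-\gamma_j)+O_\prec(1/\hat j)$. For $\hat j\le N^\delta$ this follows directly from rigidity. Since $|\rho_{j+1}-\rho_j|\le C\rho_j/\hat j$, the difference $\varepsilon_{j+1}-\varepsilon_j-s_j$ is a constant plus $O_\prec(1/\hat j)$. Summing gives the first claim. The second follows by summation by parts, since the boundary terms fluctuate by $O_\prec(1)$. $\square$

It thus suffices to study ${\rm var}\,X_g$. When estimating it we may take $g$ real, by separating real and imaginary parts.

### 3.2 Dissipation of total variation

Dyson Brownian motion is the process
$$d\lambda_j=\sqrt{\frac2{\beta N}}\,dB_j+\Big(\frac1N\sum_{k\ne j}\frac1{\lambda_j-\lambda_k}-\frac{\lambda_j}2\Big)dt .$$
For every $\beta>0$ and every weakly ordered initial condition it has a unique strong solution, whose inverse gaps are locally integrable in time [25]. It is reversible for $\mu$. Its semigroup $P_t=e^{tL}$ has the Dirichlet form
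$$\mathcal E(f,h)=(\beta N)^{-1}\mathbb E_\mu[\nabla\bar f\cdot\nabla h],$$
whose domain contains the Lipschitz functions [26]. In particular, in equilibrium,
$$\mathbb E|f(\lambda(t))-f(\lambda(0))|^2\le2t\,\mathcal E(f),\qquad\mathcal E(f):=\mathcal E(f,f). \tag{3.2}$$

Let $x,y$ be two solutions with the same noise. Then $u=y-x$ is absolutely continuous and satisfies
$$\dot u_j=\sum_{k\ne j}c_{jk}(u_k-u_j)-\frac{u_j}2+b_j,\qquad c_{jk}=\frac1{N(x_j-x_k)(y_j-y_k)}, \tag{3.3}$$
with $b=0$. The coefficients are symmetric and positive. Hence $\|u\|_2$ does not increase, nonnegativity of $u$ is preserved, and $\sum_ju_j(t)=e^{-t/2}\sum_ju_j(0)$. We keep a source term $b$ for later use.

Fix an integer $m$. Divide $[-2,2)$ into the cells
$$I_p=\big[-2\cos\tfrac{\pi(p-1)}m,\,-2\cos\tfrac{\pi p}m\big),\qquad1\le p\le m.$$
With $\hat p=\min(p,m+1-p)$,
$$|I_p|\asymp\frac{\hat p}{m^2},\qquad\nu_p:=N\int_{I_p}\rho\asymp\frac{N\hat p^2}{m^3},\qquad\frac{\nu_p}{N|I_p|^2}\asymp m. \tag{3.4}$$

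A cell is *filled* if it contains at least $\nu_p/2$ points of $x$. Call a gap index $k$ *protected* if $x_k\in I_q$ and the cells $I_{q-3},\dots,I_{q+3}$ all exist and are filled. Let $\mathcal B(x)$ be the set of unprotected indices. If $\|u\|_\infty\le m^{-2}$, put
$$\mathcal R=2\sum_{I_p\text{ filled}}\ \min_{x_j\in I_p}|u_j|+\sum_{k\in\mathcal B(x)}\big(|u_k|+|u_{k+1}|\big).$$
Otherwise put $\mathcal R={\rm TV}(u)$.

**Lemma 3.2.** *Let $x,y$ be paths of $n\le N$ points, strictly ordered at almost every time. Suppose that $u=y-x$ is absolutely continuous and satisfies Eq. (3.3). Then, for an absolute constant $c>0$,*
$${\rm TV}(u(t))\le e^{-cmt}\,{\rm TV}(u(0))+\int_0^tcm\,e^{-cm(t-s)}\mathcal R(s)\,ds+\int_0^t{\rm TV}(b(s))\,ds .$$

*Proof.* Put $w_j=u_{j+1}-u_j$. Equation (3.3) gives $\dot w=Qw-w/2+(b_{j+1}-b_j)_j$, where
$$Q_{jk}=\sum_{l>k}(c_{j+1,l}-c_{jl})\quad(j<k),\qquad Q_{jk}=\sum_{l\le k}(c_{jl}-c_{j+1,l})\quad(j>k).$$
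These entries are nonnegative. The column sums telescope:
$$\sum_jQ_{jk}=-\sum_{l\le k}c_{nl}-\sum_{l>k}c_{1l}\le0.$$
Let $\sigma_j=\pm1$ be the sign of $w_j$, with $\sigma_j=1$ at zeros. At almost every time,
$$\frac d{dt}{\rm TV}(u)\le-\mathcal D+{\rm TV}(b),\qquad\mathcal D=2\sum_k|w_k|\sum_{j:\,\sigma_j\ne\sigma_k}Q_{jk}.$$
By Gronwall's inequality it suffices to prove ${\rm TV}(u)\le C\mathcal D/m+\mathcal R$. We may assume $\|u\|_\infty\le m^{-2}$.

In each filled cell choose an index $i_p$ minimizing $|u_j|$. For every even $p$ such that $I_{p-1},\dots,I_{p+3}$ are filled, form the block $B_p=\{i_p,\dots,i_{p+2}-1\}$. These blocks are disjoint and cover all protected indices.

Let $j<k$ lie in $B_p$, and let $x_l\in I_{p+3}$. Then
$$c_{j+1,l}-c_{jl}\ge\frac{x_{j+1}-x_j}{N(x_l-x_j)^2(y_l-y_j)}\ge c\,\frac{x_{j+1}-x_j}{N|I_p|^3}.$$
For $j>k$ use the points of $I_{p-1}$ instead. In both cases,
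$$Q_{jk}\ge c\,\frac{\nu_p\,(x_{j+1}-x_j)}{N|I_p|^3}.$$

The gaps of $B_p$ have total length at least $|I_{p+1}|$, and those of one sign account for at least half of it. By Eq. (3.4), the block therefore contributes at least $cm\min(w^+,w^-)$ to $\mathcal D$. Here $w^\pm$ are the sums of the positive and negative parts of $w$ over $B_p$. Finally,
$$\sum_{k\in B_p}|w_k|=2\min(w^+,w^-)+|u_{i_{p+2}}-u_{i_p}|.$$
Sum over the blocks, and bound each remaining $|w_k|$ by $|u_k|+|u_{k+1}|$. $\square$

Throughout the paper, $t_*=N^{-1/4}$.

**Proposition 3.3.** *In Lemma 3.2 let $n\in\{N-1,N\}$. Suppose that $x(s)$ and $y(s)$ are rigid at each fixed time $s\le t_*$, uniformly in $s$. For $p\ge1$ and $\delta>0$,*
$$\|{\rm TV}(u(t_*))\|_{L^p}\le CN^{-3/5+\delta}+\int_0^{t_*}\|{\rm TV}(b(s))\|_{L^p}\,ds .$$
*In particular, if $b=0$ and $n=N$, then*
$$\|X_g(y(t_*))-X_g(x(t_*))\|_{L^2}\le CN^{-1/10+\delta}. \tag{3.5}$$

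*Proof.* Take $m=\lceil N^{3/10}\rceil$, so that $\nu_p\ge cN^{1/10}$. With overwhelming probability all cells are filled, $\|u\|_\infty\le m^{-2}$, and unprotected indices satisfy $\hat k\le CN^{1/10}$.

Each cell then contains a point whose index satisfies $\hat j\ge cN\hat p^3/m^3$. Since $|u_j|\prec d_j$,
$$\mathcal R\prec\sum_p\frac m{N\hat p}+\sum_{j\le CN^{1/10}}d_j\prec N^{-3/5}.$$
Apply Lemma 3.2 and Minkowski's inequality, noting that $mt_*\ge N^{1/20}$. Equation (3.5) follows from Eq. (3.1). $\square$

## 4 Power spectrum in the Gaussian β-ensemble

Here all averages refer to $\mu$. We show that $\omega\mapsto{\rm var}\,X_z$ is asymptotically equicontinuous, and then identify its Fourier coefficients. The starting point is the spectral identity
$${\rm var}\,X_g={\rm var}(P_{T/N}X_g)+\int_0^{2T/N}\mathcal E(X_g,P_tX_g)\,dt. \tag{4.1}$$

### 4.1 Long times

**Lemma 4.1.** *For $T\ge1$, ${\rm var}(P_{T/N}X_g)\le C(T^{-1/4}+N^{-1/6})$. Consequently ${\rm var}\,X_g\le C$.*

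*Proof.* Write $X=X_g$. Equation (3.5), applied to two independent equilibrium initial conditions, gives ${\rm var}(P_{t_*}X)\le CN^{-1/6}$. By monotonicity in time we may assume $T/N\le t_*$.

For $1/N\le t\le t_*$, put
$$\tau=\min\big((Nt)^{9/10},N^{2/3}\big),\qquad m=\lceil N/\tau\rceil,\qquad r(x)^2=\sum_p\min(1,\nu_p^{-1})+|\mathcal B(x)| .$$
The Cauchy–Schwarz inequality gives $\mathcal R\le Cr(x)\|u\|_2$ whenever $\|u\|_\infty\le m^{-2}$. Apply Lemma 3.2 with $y(0)-x(0)$ tending to zero, and use Eq. (3.1) and the contraction of $\|u\|_2$. For almost every initial point,
$$|\nabla P_tX|\le CN^{1/2}\Big(N^{1/2}e^{-cmt}+\int_0^tcm\,e^{-cm(t-s)}P_sr\,ds\Big).$$
Hence $\mathcal E(P_tX)\le C(Ne^{-2cmt}+\mathbb Er^2)$.

To estimate $\mathbb Er^2$, put
$$p_0=m\tau^{-1/2}\asymp N\tau^{-3/2}\ge1,\qquad\Lambda=\log(2+\tau).$$
Then $\nu_p\asymp(\hat p/p_0)^2$, so $\sum_p\min(1,\nu_p^{-1})\le Cp_0$. By (F2), the expected number of points outside the cells with $\hat q>p_0+6$ is at most $C(p_0+\log N)$.

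Now let $\hat q>p_0+6$ and $|p-q|\le3$. By (F2), $I_p$ is unfilled with probability at most $C\Lambda/\nu_q^2$. A second use of (F2), with Cauchy–Schwarz, gives
$$\mathbb E\big[n_{I_q}\mathbf 1_{I_p\text{ unfilled}}\big]\le C\Lambda/\nu_q.$$
Summing over $p$ and $q$ yields $\mathbb Er^2\le C(\Lambda p_0+\log N)$. Since $mt\ge(Nt)^{1/10}$, we obtain
$$\mathcal E(P_tX)\le C\big(N(Nt)^{-5/4}+\log N\big).$$

Integrate $\frac d{dt}{\rm var}(P_tX)=-2\mathcal E(P_tX)$ from $T/N$ to $t_*$ to get the first claim. For the second, take $T=1$ in Eq. (4.1) and use $\mathcal E(X)\le CN$. $\square$

### 4.2 Short times

Let $J_{kj}=\partial_jP_t\lambda_k$, a function of the initial configuration. The properties listed after Eq. (3.3) give $J_{kj}\ge0$ and $\sum_kJ_{kj}\le1$ almost everywhere.

**Lemma 4.2.** *For each fixed $T$,*
$$\lim_{R\to\infty}\limsup_{N\to\infty}\ \sup_{t\le2T/N}\ \frac1N\sum_{|j-k|>R}\mathbb EJ_{kj}=0 .$$

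*Proof.* Cover $[-3,3]$ by intervals of length $\max(d,1/N)$, and add the two remaining half-lines. Fact (F2) then gives
$$\mathbb E\,\#\{(j,k):|\lambda_j-\lambda_k|\le d\}\le CN(1+Nd). \tag{4.2}$$

Fix $0<\alpha<1$ and $0<\kappa\le\alpha N$. Put $\phi_j=e^{i\kappa\lambda_j}$ and $\Phi=\sum_j\phi_j/(i\kappa)$, so that $\nabla\Phi=\phi$. In the coupling,
$$\Phi(y)-\Phi(x)=\sum_ke^{i\kappa x_k}u_k+O(\kappa\|u\|_2^2).$$
Replace $x_k(t)$ by $x_k(0)$ in the exponent, and use the contraction of $\|u\|_2$ and Eq. (3.2). This gives
$$\mathbb E\|\nabla P_t\Phi-J^{\mathsf T}\phi\|^2\le C\kappa^2\,\mathbb E\|\lambda(t)-\lambda(0)\|^2\le C\kappa^2t .$$
The spectral theorem gives
$$\mathbb E\|\nabla P_t\Phi-\phi\|^2=\beta N\,\mathcal E(P_t\Phi-\Phi)\le\beta Nt\,\mathbb E|L\Phi|^2 .$$

To bound the last expectation, substitute $\lambda_j\mapsto\lambda_j+\eta\cos\kappa\lambda_j$ in $\int e^{-\mathcal H}$ and differentiate twice at $\eta=0$. Do the same with the sine, and add the results:
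$$(\beta N)^2\,\mathbb E|L\Phi|^2=N\kappa^2+\frac{\beta N^2}2+\beta\,\mathbb E\sum_{j<k}\frac{|\phi_j-\phi_k|^2}{(\lambda_j-\lambda_k)^2}.$$
A dyadic decomposition and Eq. (4.2) bound the right side by $CN^2(1+\kappa)$. Altogether, $\mathbb E\|J^{\mathsf T}\phi-\phi\|^2\le CT(1+\alpha N)$. Therefore
$$\frac1N\mathbb E\sum_{j,k}J_{kj}\big(1-\cos\kappa(\lambda_j-\lambda_k)\big)\le\frac1N\mathbb E\,{\rm Re}\sum_j\bar\phi_j\big(\phi-J^{\mathsf T}\phi\big)_j\le C\sqrt{T(\alpha+1/N)} .$$

Average over $\kappa\in(0,\alpha N)$. It follows that the pairs with $|\lambda_j-\lambda_k|\ge2/(\alpha N)$ contribute at most $C\sqrt{T(\alpha+1/N)}$ to the sum in the lemma.

If a remaining pair has $|j-k|>R$, then more than $R$ points lie within $2/(\alpha N)$ of $\lambda_j$. By Eq. (4.2), the expected number of such $j$ is at most $CN/(\alpha R)$, and each has $\sum_kJ_{kj}\le1$. Let $N\to\infty$, then $R\to\infty$, then $\alpha\to0$. $\square$

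### 4.3 Mean spacings

**Lemma 4.3.** *We have $N^{-1}\sum_j|\mathbb Es_j-1|^4\to0$ and $N^{-1}\sum_j\mathbb Es_j^4\le C$.*

*Proof.* Take two equilibrium processes $\lambda,\lambda'$, and drive $\lambda'_{j+1}$ by the noise of $\lambda_j$, cyclically in $j$. For $j<N$, the paths $x_j=\lambda_j$ and $y_j=\lambda'_{j+1}$ satisfy Eq. (3.3) with
$$b_j=\frac1{N(\lambda'_{j+1}-\lambda'_1)}+\frac1{N(\lambda_N-\lambda_j)} .$$
Each term is positive and monotone in $j$.

The identity $\mathbb E\,\partial_1\mathcal H=0$ gives
$$\frac1N\mathbb E\sum_{k>1}\frac1{\lambda_k-\lambda_1}=-\frac12\mathbb E\lambda_1\le C,$$
and similarly at the other edge. Thus $\mathbb E\,{\rm TV}(b)\le C$. With $D_j=\mathbb E(\lambda_{j+1}-\lambda_j)$, Proposition 3.3 yields $\sum_j|D_{j+1}-D_j|\le CN^{-1/4}$.

For $K=\lceil N^{1/8}\rceil$ it follows that
$$\sum_{j\le N-K}\big|D_j-K^{-1}\mathbb E(\lambda_{j+K}-\lambda_j)\big|\le CN^{-1/8}.$$
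For $\hat j\ge N^{1/2}$, rigidity gives $N\rho_jK^{-1}\mathbb E(\lambda_{j+K}-\lambda_j)=1+O(N^{\delta-1/8})$. It also gives $s_j\prec1$ for every $j$. Hence $N^{-1}\sum_j|\mathbb Es_j-1|\le CN^{\delta-1/8}$, and the first claim follows. The second follows from (F4). $\square$

### 4.4 Proof of Theorem 2.2 for the Gaussian ensemble

*Equicontinuity.*—Write $X_z=N^{1/2}\sum_jz^ja_j(z)\lambda_j$, where $a_j(z)=z^{-1}\rho_{j-1}\mathbf 1_{j>1}-\rho_j\mathbf 1_{j<N}$. Then
$$\mathcal E(X_z,P_tX_z)=\frac1\beta\sum_{j,k}z^{k-j}\,\overline{a_j(z)}\,a_k(z)\,\mathbb EJ_{kj}.$$
The $a_j$ are uniformly bounded and uniformly Lipschitz in $\omega$. By Eq. (4.1) and Lemma 4.1, the values of ${\rm var}\,X_z$ at $\omega$ and $\omega'$ differ by at most
$$C\big(T^{-1/4}+N^{-1/6}\big)+CTR\,|\omega-\omega'|+CT\sup_{t\le2T/N}\frac1N\sum_{|j-k|>R}\mathbb EJ_{kj}.$$
Choose $T$ large and then $R$ large. Lemma 4.2 shows that the bounded sequence ${\rm var}\,X_z$ is asymptotically equicontinuous. Every subsequence therefore has a further subsequence converging uniformly to a continuous function.

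*Fourier coefficients.*—For $k\ge0$, the $k$-th coefficient is $N^{-1}\sum_j{\rm cov}(s_j,s_{j+k})$. Let $h$ and $\chi$ be continuous and compactly supported, with $\int\chi=1$. By rigidity,
$$\frac1N\sum_j\mathbb Eh(s_j,\dots,s_{j+k})=\int dx\,\rho(x)\,\mathbb E\sum_j\chi\big(N\rho(x)(\lambda_j-x)\big)\,h(s_j,\dots,s_{j+k})+o(1).$$
For fixed $x\in(-2,2)$, the inner sum converges in law by (F3). By (F2) it is bounded in $L^2$, locally uniformly in $x$. Indices with $\hat j\le\alpha N$ contribute $O(\alpha)$. By the definition of the Palm measure, the limit is thus $\mathbb Eh(\mathsf s_0,\dots,\mathsf s_k)$.

The fourth moment bound of Lemma 4.3 extends this to $h=s_js_{j+k}$. The same lemma gives $N^{-1}\sum_j\mathbb Es_j\,\mathbb Es_{j+k}\to1$. The coefficient therefore tends to $\mathcal C_k$.

All subsequential limits consequently coincide, and this defines $\mathcal S_\beta$. Lemma 3.1 completes the proof. $\square$

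### 4.5 Proof of Theorem 2.3

The set $\{L:n(L)=k\}$ is an interval. The gap containing the origin is size-biased, and the origin is uniformly distributed in it. Hence $\int_0^\infty\mathbb P(n(L)=k)\,dL$ equals $\mathbb E[\mathsf s_0\mathsf s_k]$ for $k\ge1$, and $\frac12\mathbb E\mathsf s_0^2$ for $k=0$. For $r<1$ this gives
$$2\,{\rm Re}\int_0^\infty\mathbb E\big[(re^{i\omega})^{n(L)}\big]dL=\sum_{k\in\mathbb Z}\mathcal C_k\,r^{|k|}e^{ik\omega}+\frac{1-r^2}{|1-re^{i\omega}|^2}.$$
As $r\uparrow1$, the sum tends to $\mathcal S_\beta(\omega)$ because this function is continuous. The last term tends to zero for $0<\omega\le\pi$. This proves Eq. (2.1).

For $\beta=2$, model (T) is the ensemble of Ref. [1]. Its limit on $(0,\pi)$ is computed there, and is shown in Ref. [4] to equal Eq. (2.2). By Appendix A, that limit is $S_\infty^{(2)}$. $\square$

## 5 Power spectrum in invariant ensembles

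This section proves Theorem 2.4 for model (I). We write the model as a small perturbation of $\mu$ in the sense of the Dirichlet form.

*Change of variables.*—Let $\Theta=F_V^{-1}\circ F$ on $[-2,2]$. Near an endpoint, both distribution functions behave as the $3/2$ power of an analytic local coordinate. Thus $\Theta$ extends analytically, with $\Theta'>0$, to a closed interval $\mathcal J$ containing $[-2,2]$ in its interior. Put
$$K(x,y)=\log\frac{\Theta(x)-\Theta(y)}{x-y}.$$
Subtracting the Euler–Lagrange equations for $V$ and for $x^2/2$ shows that
$$V(\Theta(x))-\frac{x^2}2-2\int K(x,y)\rho(y)\,dy$$
is constant on $[-2,2]$. By analyticity it is constant on $\mathcal J$.

On $\mathcal J^N$, the density of $x_j=\Theta^{-1}(\lambda_j)$ relative to $\mu$ is therefore proportional to $e^U$, where
$$U=\frac\beta2\iint K\,d\nu\,d\nu+\Big(1-\frac\beta2\Big)\int\log\Theta'\,d\nu,\qquad\nu=\sum_j\delta_{x_j}-N\rho\,dx .$$
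Moreover, $NF_V(\lambda_j)=NF(x_j)$.

Choose a smooth cutoff $\chi$ supported in the interior of $\mathcal J$ and equal to one near $[-2,2]$. Let
$$\psi=Z^{-1}e^U\prod_j\chi(x_j)^2$$
be normalized with respect to $\mu$. By (F1), the law $\psi\mu$ is rigid. Under it, the law of the unfolded levels is within $O(N^{-D})$ in total variation of their law in model (I), for every $D$. These levels are bounded by $N$, so we may work with $\psi\mu$.

Since $\sum_jd_j\le C$, rigidity gives $U\prec1$ and $\partial_jU\prec1$ under both $\mu$ and $\psi\mu$. In particular, $Z\ge\frac12e^{-N^\delta}$ for each $\delta>0$ and large $N$. Derivatives of the cutoff vanish with overwhelming probability. Hence, for every $\delta>0$:

(a) $\psi\le e^{N^\delta}$ with overwhelming $\psi\mu$-probability;

(b) $\mathcal E(\sqrt\psi)\le CN^\delta$.

*Dynamics.*—Start $x(s)$ from $\psi\mu$. By (a) and the invariance of $\mu$, every event $A$ satisfies
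$$\mathbb P(x(s)\in A)\le e^{N^\delta}\mu(A)+O(N^{-D})$$
for all $\delta,D>0$, uniformly in $s$. By (F1), $x(s)$ is rigid. Put $X=X_g-\mathbb E_\mu X_g$. By (F4) and Lemma 4.1, we also have $X(x(s))\prec1$.

By (b), Eq. (3.2) and Cauchy–Schwarz,
$$\|P_{t_*}\psi-\psi\|_{L^1(\mu)}\le2\sqrt{2t_*\,\mathcal E(\sqrt\psi)}\le CN^{-1/8+\delta}.$$
So the first two moments of $X$ change by $O(N^{-1/8+\delta})$ between times $0$ and $t_*$. By Eq. (3.5), at time $t_*$ they are within $O(N^{-1/10+\delta})$ of their values under $\mu$. Lemma 3.1 concludes the proof. $\square$

## 6 Power spectrum in Wigner matrices

Let $G$ be an independent GOE or GUE matrix, normalized so that its eigenvalues have law $\mu$. Dyson Brownian motion started from the spectrum of $A$ has, at time $t$, the law of the spectrum of $e^{-t/2}A+\sqrt{1-e^{-t}}\,G$ [27].

Fix real weights $g$ and $c_0\in\{0,1\}$. Regard
$$X=X_g-\mathbb E_\mu X_g+c_0$$
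as a function of the matrix. By Lemma 3.1, it suffices to prove
$$\mathbb EX(H)^2=\mathbb EX(G)^2+O(N^{-3/100}). \tag{6.1}$$
The two choices of $c_0$ then control both the mean and the variance. Lemma 4.1 gives $\mathbb EX(G)^2\le C$.

Put $Z_t(A)=\mathbb E_GX(A+\sqrt t\,G)$. By Eq. (3.1) and the Hoffman–Wielandt inequality, $X$ is $N$-Lipschitz in the Hilbert–Schmidt norm. The Gaussian Poincaré inequality then gives
$${\rm var}_G\,X(A+\sqrt t\,G)\le2Nt. \tag{6.2}$$

### 6.1 A priori estimates

We use the local semicircle law [28]. It states that the eigenvalues of $H$ are rigid, and that
$$\max_{a,b}\big|(H-w)^{-1}_{ab}-m_{\rm sc}(w)\delta_{ab}\big|\prec(N\,{\rm Im}\,w)^{-1/2}$$
uniformly for $|{\rm Re}\,w|\le10$ and $N^{-1+\delta}\le{\rm Im}\,w\le10$. Here $m_{\rm sc}$ is the Stieltjes transform of $\rho$, and $|m_{\rm sc}|\asymp1$. Rescaling by $1+O(1/N)$ reduces our normalization to that of Ref. [28].

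It follows that all components of the unit eigenvectors of $H$ are $\prec N^{-1/2}$. The same holds for each $(N-1)\times(N-1)$ principal minor, by the Schur complement formula for its resolvent.

Call a matrix $A$ *$\delta$-flat* if $\|A\|\le3$ and
$$\big(|A-x-i/N|^{-1}\big)_{aa}\le N^\delta\qquad\text{for all }a\text{ and all }x\in\mathbb R.$$
The estimates above make $H$ $\delta$-flat with overwhelming probability, for every $\delta>0$.

We need two elementary observations. First, let $R=|A-\lambda_j(A)-i\eta|$. Then
$$\|R^{-1/2}BR^{-1/2}\|\le\tfrac12\quad\Longrightarrow\quad|\lambda_j(A+B)-\lambda_j(A)|\le\eta/2. \tag{6.3}$$
Indeed, $A-R/2\le A+B\le A+R/2$, and both bounds are increasing functions of $A$. Second, for deterministic $R>0$, diagonalizing $R$ shows that
$$\|R^{-1/2}GR^{-1/2}\|_{\rm HS}\prec N^{-1/2}\,{\rm tr}\,R^{-1}. \tag{6.4}$$

**Lemma 6.1.** *Let $B$ be Hermitian, possibly dependent on $H$, with $\sum_{a,b}|B_{ab}|\prec N^{-1/20}$. Then $H+B$ has a rigid spectrum and is $\delta$-flat with overwhelming probability, for every $\delta>0$.*

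*Proof.* For $R=|H-x-i/N|$, flatness gives $\|R^{-1/2}BR^{-1/2}\|\le1/2$ simultaneously for all $x$. Equation (6.3) gives rigidity.

The matrix $R^{-1/2}(H-x-i/N)R^{-1/2}$ is unitary. Hence $|(H+B-x-i/N)^{-1}_{aa}|\le2(R^{-1})_{aa}\prec1$. The spectral measure of $H+B$ at the $a$-th basis vector thus gives mass $\prec1/N$ to every interval of length $1/N$. Summing over intervals proves flatness. $\square$

### 6.2 Adding a small Gaussian component

**Lemma 6.2.** *For $t_0=N^{-19/10}$, $\|X(H)-Z_{t_0}(H)\|_{L^2}\le CN^{-1/10+\delta}$.*

*Proof.* Put $\sigma=N^{-3/10}$ and $t=t_0$.

*Small gaps.*—We first show, following Ref. [18], that
$$\mathbb P(\lambda_{j+1}-\lambda_j\le\sigma/N)\le CN^\delta\sigma. \tag{6.5}$$
Let $v$ be a unit eigenvector for $\lambda_j$. Let $v^{(a)}$ be a unit eigenvector for the $j$-th eigenvalue of the minor with row and column $a$ removed, chosen as a function of that minor. Let $h^{(a)}$ be the removed column, without its diagonal entry. The eigenvalue equation and interlacing give
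$$|v_a|\,|\langle v^{(a)},h^{(a)}\rangle|\le\lambda_{j+1}-\lambda_j .$$

Call $a$ *exceptional* if $|\langle v^{(a)},h^{(a)}\rangle|\le2\sigma N^{-1/2}$. Condition on the minor and apply the Berry–Esseen theorem to the real part of this scalar product. It shows that $a$ is exceptional with probability $O(\sigma)$.

If the gap is at most $\sigma/N$, the non-exceptional indices carry at most a quarter of $\|v\|^2$. By delocalization, at least $N^{1-\delta}$ indices are then exceptional, outside a negligible event. Markov's inequality gives Eq. (6.5).

Let $\mathcal N$ count the eigenvalues within $\sigma/N$ of another eigenvalue. Since $\mathcal N\le N$, we get $\|\mathcal N\|_{L^2}\le CN^{1+\delta}\sigma^{1/2}$.

*Eigenvalue shifts.*—Condition on a flat $H$, and let $\lambda'_j=\lambda_j(H+\sqrt t\,G)$. For $\eta\le1/N$, flatness gives ${\rm tr}\,|H-x-i\eta|^{-1}\prec1/\eta$. Equations (6.3) and (6.4), with $\eta=N^\delta\sqrt{t/N}$, yield
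$$|\lambda_j'-\lambda_j|\prec\sqrt{t/N}\qquad\text{for every }j .$$

Suppose now that $\lambda_j$ is at distance at least $\sigma/N$ from the other eigenvalues. Work in an eigenbasis of $H$. Let $D$ be the restriction of $H-\lambda_j$ to the other eigenvectors, whose index set we denote by $\circ$. Then ${\rm tr}\,|D|^{-1}\prec N/\sigma$, and
$$\lambda'_j-\lambda_j=\sqrt t\,G_{jj}-t\,G_{j\circ}\big(D+\lambda_j-\lambda_j'+\sqrt t\,G_{\circ\circ}\big)^{-1}G_{\circ j}.$$
After conjugation by $|D|^{-1/2}$, the perturbation of $D$ has norm $\prec\sqrt{Nt}/\sigma=N^{-3/20}$. The last term is therefore $\prec t\,\||D|^{-1/2}G_{\circ j}\|^2\prec t/\sigma$. The first term has mean zero.

By Eq. (3.1),
$$|Z_t(H)-X(H)|\prec N^{1/2}\big(\mathcal N\sqrt{t/N}+Nt/\sigma\big).$$
Both terms have $L^2$ norm $O(N^{-1/10+\delta})$. $\square$

### 6.3 Polynomial dependence on a matrix entry

Fix $a\le b$. Let $\Delta(y)$ be the Hermitian matrix with $y$ in position $(a,b)$, $\bar y$ in position $(b,a)$, and zeros elsewhere. We regard $y$ as a point of $\mathbb R^d$, where $d=2$ for a complex off-diagonal entry and $d=1$ otherwise.

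**Lemma 6.3.** *Let $N^{-1}\le\tau\le N^{-1/10}$, $t=\tau/N$ and $r=\sqrt\tau\,N^{-1/200}$. There is an absolute constant $q$ with the following property. For large $N$ and every $10^{-3}$-flat $A$, there is a real polynomial $p_A$ of degree at most $q$, measurable in $A$, such that*
$$|Z_t(A+\Delta(y))-p_A(y)|\le N^{-10}\qquad\text{for }|y|\le r .$$

*Proof.* Put $\delta=10^{-3}$. Fix $x\in[-4,4]$ and let $R=|A-x-i/N|$. The matrix $A+\Delta(y)+\sqrt t\,G-x$ has the same number of negative eigenvalues as
$$D+\widetilde G+\widetilde\Delta(y):=R^{-1/2}(A-x)R^{-1/2}+\sqrt t\,R^{-1/2}GR^{-1/2}+R^{-1/2}\Delta(y)R^{-1/2}.$$

Work in an eigenbasis of $A$. Let $I$ index the eigenvalues within $1/N$ of $x$, and let $I'$ index the others. On $I'$, the entries of the diagonal matrix $D$ have modulus between $2^{-1/2}$ and $1$.

Extend $\widetilde\Delta(y)$ linearly to $y\in\mathbb C^d$. Flatness and Eq. (6.4) give
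$$\|\widetilde\Delta(y)\|_{\rm HS}\le CN^\delta|y|,\qquad\|\widetilde G\|_{\rm HS}\prec N^\delta\sqrt\tau .$$
Condition on all blocks of $\widetilde G$ other than $\widetilde G_{II}$, and assume that their norms are at most $1/10$. This event is overwhelming.

For $|y|\le r_0:=\sqrt\tau N^{-2\delta}$, the $I'I'$ block of the full matrix has a bounded inverse. For real $y$ its number of negative eigenvalues is constant. Its Schur complement has the form $\widetilde G_{II}+\Sigma(y)$, where $\Sigma$ is holomorphic, does not involve $\widetilde G_{II}$, and satisfies
$$\|\Sigma(y)-\Sigma(0)\|_{\rm HS}\le CN^\delta|y|\le\sqrt\tau .$$

The real coordinates of $\widetilde G_{II}$ are independent Gaussians with variances of order $\tau$, because $R\asymp1/N$ on $I$. Let $f$ be any function with $|f|\le1$. Shifting the Gaussian density shows that $\Sigma\mapsto\mathbb Ef(\widetilde G_{II}+\Sigma)$ extends to an entire function of the coordinates of $\Sigma$, bounded by $\exp(C\|{\rm Im}\,\Sigma\|^2/\tau)$. The constant does not depend on $|I|$.

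The number of negative eigenvalues is additive under Schur complementation. Hence the conditional probability that $\lambda_j(A+\Delta(y)+\sqrt t\,G)<x$ extends holomorphically to $|y|\le r_0$, and is bounded there by a constant. On $|y|\le r$, its Taylor polynomial of degree $q$ approximates it within $C_qN^{-3q/1000}$.

Now remove the conditioning, and use
$$\mathbb E\lambda_j=4-\int_{-4}^4\mathbb P(\lambda_j<x)\,dx+O(N^{-20}).$$
Finally, sum over $j$ with the coefficients of $X$ and choose $q$ large. $\square$

### 6.4 Proof of Theorem 2.4 for Wigner matrices

Let $\mathcal P_k$ be the set of deterministic matrices, in the symmetry class of $H$, with at most $k$ nonzero entries, each of modulus at most $kN^{-1/20}$. Put
$$t_i=N^{-19/10+i/20}\quad(0\le i\le16),\qquad t_{17}=1-e^{-t_*}.$$
We prove the following statement by downward induction on $i=16,\dots,0$:
$$\mathbb EZ_{t_i}(H+B)^2=\mathbb EX(G)^2+O(N^{-3/100}) \tag{6.6}$$
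for every Wigner matrix $H$, every fixed $k$ and every $B\in\mathcal P_k$. The error depends only on $k$ and on the constants in Definition 2.1. The case $i=0$, $B=0$, together with Lemma 6.2, gives Eq. (6.1).

Fix $i$, and put $t=t_i$, $t'=t_{i+1}-t_i$ and $r=\sqrt{Nt}\,N^{-1/200}$. For every $i\le16$,
$$N^{-91/200}\le r\le N^{-1/20},\qquad t'r^{-4}\le N^{-3/100}. \tag{6.7}$$

*A matching ensemble.*—Let
$$\pi_{ab}=1-t'\,\frac{\mathbb E|G_{ab}|^2}{\mathbb E|H_{ab}|^2}=1-O(t'),$$
and let $\chi_{ab}$, $a\le b$, be independent Bernoulli variables of mean $\pi_{ab}^3$. With a further independent copy $G'$ of $G$, define
$$H'_{ab}=\pi_{ab}^{-1}\chi_{ab}H_{ab},\qquad\widetilde H=H'+\sqrt{t'}\,G'.$$
A moment of order $l\ge1$ of the real and imaginary parts of $H'_{ab}$ is $\pi_{ab}^{3-l}$ times the corresponding moment of $H_{ab}$. Thus the moments of $\widetilde H_{ab}$ and $H_{ab}$ agree through order three. Those of order $l\ge4$ differ by $O(t'N^{-l/2})$.

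*Equation (6.6) for $\widetilde H$.*—Suppose first that $i<16$. Then $t'\le1/N$, so $H'$ is itself a Wigner matrix. Given $H'$, the variable $Z_t(\widetilde H+B)$ has mean $Z_{t_{i+1}}(H'+B)$. By Eq. (6.2) its conditional variance is $O(N^{-1/10})$. The induction hypothesis gives Eq. (6.6) for $\widetilde H$.

Now suppose that $i=16$. By Eq. (6.2),
$$\mathbb EZ_t(\widetilde H+B)^2=\mathbb EX\big(H'+B+\sqrt{1-e^{-t_*}}\,G\big)^2+O(N^{-1/10}).$$
The spectrum on the right is that of Dyson Brownian motion at time $t_*$, started from $e^{t_*/2}(H'+B)$. The variance rows of $H'$ sum to $e^{-t_*}+O(1/N)$. At each intermediate time the spectrum therefore has the law of that of a Wigner matrix plus an element of $\mathcal P_{2k}$, so it is rigid by Lemma 6.1. Equation (3.5) gives Eq. (6.6) for $\widetilde H$.

*Replacing the entries.*—Pass from $H$ to $\widetilde H$ one entry at a time. All intermediate matrices $H^{(\ell)}$ are Wigner matrices with uniform constants. Set
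$$\mathfrak m_k=\sup_\ell\sup_{B\in\mathcal P_k}\mathbb EZ_t(H^{(\ell)}+B)^2 .$$
Since $|X(A)|\le CN^{1/2}(1+\|A\|)$, we have the crude bound $\mathfrak m_k\le C_kN$.

A single replacement compares $W+\Delta(\xi)$ with $W+\Delta(\tilde\xi)$. Here $\xi,\tilde\xi$ are the two versions of the entry, and $W$, which includes $B$, is independent of them. By Lemma 6.1, $W$ is $10^{-3}$-flat with overwhelming probability. Let $p_W$ be the polynomial of Lemma 6.3, and set it to zero when $W$ is not flat. Write $\|p_W\|$ for its supremum over $|y|\le r$.

By Eq. (6.7), $|\xi|,|\tilde\xi|\le r/2$ with overwhelming probability. We may thus replace $Z_t$ by $p_W$ in both second moments, with error $O(N^{-8})$.

The coefficients of degree $l$ of $p_W^2$ are at most $Cr^{-l}\|p_W\|^2$. Moment matching therefore gives
$$\big|\mathbb Ep_W(\xi)^2-\mathbb Ep_W(\tilde\xi)^2\big|\le Ct'\sum_{l=4}^{2q}\big(N^{1/2}r\big)^{-l}\,\mathbb E\|p_W\|^2\le C\,\frac{t'}{N^2r^4}\,\mathbb E\|p_W\|^2 .$$

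To bound the last factor, fix a finite grid in the ball of radius $1/2$ that determines polynomials of degree at most $q$. Let $\mathcal Y$ be its dilation by $r$. By equivalence of norms, on the event $|\xi|\le r/2$,
$$\|p_W\|\le C\sum_{y\in\mathcal Y}|p_W(\xi+y)| .$$
This event is independent of $W$. Each matrix $W+\Delta(\xi+y)$ is an intermediate matrix plus an element of $\mathcal P_{k+2}$. Hence $\mathbb E\|p_W\|^2\le C(\mathfrak m_{k+2}+1)$.

Sum over the replacements and use Eq. (6.7). For every $\ell$ and every $B\in\mathcal P_k$,
$$\big|\mathbb EZ_t(H^{(\ell)}+B)^2-\mathbb EZ_t(\widetilde H+B)^2\big|\le C_kN^{-3/100}(\mathfrak m_{k+2}+1). \tag{6.8}$$
Since Eq. (6.6) holds for $\widetilde H$, this implies $\mathfrak m_k\le C_k+C_kN^{-3/100}\mathfrak m_{k+2}$. Iterating 34 times and using the crude bound shows that $\mathfrak m_k$ is bounded for every fixed $k$. Equation (6.8) then gives Eq. (6.6) for $H$.

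This completes the induction. Theorem 2.4 follows, and with it Theorem 2.2 for models (W) and (I). $\square$

## Appendix A. Tuned circular ensembles

We prove Theorem 2.2 for model (T) by the argument of Section 4. The absence of edges simplifies it.

Put $n=N+1$, $\theta_n=2\pi$ and $s_j=n(\theta_j-\theta_{j-1})/2\pi$. Summation by parts gives exactly
$$4\sin^2(\omega/2)\,S_N(\omega)=\frac nN\,{\rm var}\,X_z,\qquad X_z=n^{-1/2}\sum_{j=1}^nz^js_j .$$

The $s_j$ have the joint law of the spacings of the circular $\beta$-ensemble with $n$ points. We realize that ensemble on increasing sequences with $\theta_{j+n}=\theta_j+2\pi$, modulo a common shift by $2\pi$.

Facts (F2) and (F3) have circular versions: the number variance of an arc $I$ is at most $C\log(2+n|I|)$ [22], and the local limit is ${\rm Sine}_\beta$ [29]. Cyclic symmetry gives $\mathbb Es_j=1$, and log-concavity of the law of the spacings gives $\mathbb Es_j^4\le C$. This replaces Lemma 4.3.

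The dynamics has noise $\sqrt{2/\beta n}\,dB_j$ and drift $(2n)^{-1}\sum_{k\ne j}\cot((\theta_j-\theta_k)/2)$ [25].

*Dissipation.*—The partial fraction expansion of the cotangent gives Eq. (3.3), with $n$ in place of $N$, indices in $\mathbb Z$, periodic $u$, and no term $-u/2$. The formulae for $Q_{jk}$ are unchanged. The resulting sums converge absolutely, and $\sum_{j\in\mathbb Z}Q_{jk}=0$.

Take total variation over one period, and use an even number $m$ of equal arcs as cells. Then $\nu_p/(n|I_p|^2)\asymp m$, so the proof of Lemma 3.2 applies.

*Long times.*—For $1/n\le t\le1$, choose $\tau=(nt)^{9/10}$ and $m=2\lceil n/\tau\rceil$. The variance bound gives $\mathbb Er^2\le Cn\tau^{-2}\log(2+\tau)$. As in Lemma 4.1,
$$\mathcal E(P_tX_z)\le Cn(nt)^{-5/4}.$$
On vectors of zero sum, the Hessian of the energy is at least $\beta n/4$. The Brascamp–Lieb inequality [30] thus gives ${\rm var}(P_1X_z)\le4\mathcal E(P_1X_z)\le Cn^{-1/4}$. Integrating in time yields
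$${\rm var}(P_{T/n}X_z)\le C\big(T^{-1/4}+n^{-1/4}\big).$$

*Short times.*—The matrix $J$ is now doubly stochastic. By reversibility, the increment $\theta(t)-\theta(0)$ is half the difference of the forward and backward martingales. Hence $\mathbb E\|\theta(t)-\theta(0)\|^2\le2t/\beta$.

In the proof of Lemma 4.2, use integer frequencies $1\le\kappa\le\alpha n$ and distances along the circle. In the identity for $\mathbb E|L\Phi|^2$, the confinement term disappears and $(\lambda_j-\lambda_k)^2$ becomes $4\sin^2((\theta_j-\theta_k)/2)$. The average of $1-\cos\kappa d$ is at least $1/2$ at distances $d\ge C/(\alpha n)$. The $2R$ indices nearest to the ends of the labelling contribute $O(R/n)$. Thus Lemma 4.2 holds.

*Conclusion.*—For $j<n$, the coefficient of $\theta_j$ in $X_z$ is $\sqrt n\,z^j(1-z)/2\pi$. The remaining coefficient is $O(\sqrt n)$, and it contributes $O(T/n)$ to the integral in Eq. (4.1). Equicontinuity and the identification of the Fourier coefficients now follow as in Section 4.4. $\square$
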